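\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fibset}{\mathop{\mathcal Fib}\nolimits}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Free}{Free}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{point}[theorem]{}

\title{Homotopy excision in algebraic categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a homotopy push-out square, or cube, of algebras over an arbitrary algebraic theory. We show that its failure to be a homotopy pull-back obeys a cellular inequality in the fibers of the initial maps. In particular the Blakers--Massey theorem holds, in all dimensions, for every algebraic theory, and it holds with the better constant known for ring spectra exactly when the theory has Mal'cev operations. The estimates survive the application of any functor preserving sifted colimits, so all such functors are analytic. These results come from one theorem, which needs descent only for geometric realizations and also contains the Blakers--Massey theorem for modalities in an $\infty$-topos.
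\end{abstract}

\maketitle

\section*{Introduction}

Monoids, rings, operads and categories are assembled by homotopy push-outs, while their homotopy groups are adapted to homotopy pull-backs. For spaces the two operations are linked by the Blakers--Massey theorem \cite{BM} and by its extension to cubes, due to Barratt and Whitehead \cite{BW}, Ellis and Steiner \cite{ES}, and Goodwillie \cite{G2}. Chach\'olski, Scherer and Werndli \cite{CSW} found a finer statement behind the connectivity estimate: the total fiber of a push-out square is killed by $\Omega F\ast\Omega G$, where $F$ and $G$ are the fibers of the two initial maps. Werndli's thesis \cite{We} pursues cellular and cubical versions for spaces. Anel, Biedermann, Finster and Joyal \cite{ABFJ} extended the result on squares to modalities in an $\infty$-topos; see also \cite{Wa}.

The arguments of \cite{CSW,ABFJ,Wa} depend on Mather's cube theorems \cite{Ma}, and these fail for algebras. For instance, the push-out defining the free group on $x$ and $y$ is no longer a push-out after restriction to the subgroup generated by $xy$. Excision for algebras has therefore been studied case by case. Dugger and Shipley \cite{DS} treat squares of ring spectra, and Ching and Harper \cite{CH} treat cubes of algebras over an operad in spectra. Related estimates are due to Schwede \cite{Sc} for pointed theories, to Baues and Goerss \cite{BG} for algebras with an underlying group, and to Liu \cite{Li} for coherent operads. In more general work, excision appears as a hypothesis; see \cite[Assumption~6.8]{MG} and \cite[Section~6]{BL}. Our main result is that it holds for every algebraic theory, in cellular form.

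\begin{thm}\label{main}
Let $\Phi\colon\C\to\D$ be a functor between algebraic categories which preserves sifted colimits, for example an identity functor. Consider the $n$-cube in $\C$ obtained by push-outs from maps $f_i\colon A\to B_i$, $1\le i\le n$, with connected fibers. Let $\T$ be the total fiber set of its image under $\Phi$. Then
\[
\T\gg\Sigma\bigl(\Omega\Fibset(f_1)\wedge\dots\wedge\Omega\Fibset(f_n)\bigr).
\]
If $\D$ has Mal'cev operations, then $\T\gg\Fibset(f_1)\wedge\dots\wedge\Fibset(f_n)$.
\end{thm}

The push-outs here are push-outs of algebras, and the fibers are those of the underlying spaces. The symbol $\gg$ means ``is built by pointed homotopy colimits from''. Algebraic categories are recalled in \ref{algebraic}; they need not be pointed or come from an operad. Mal'cev operations, recalled in \ref{malcev}, exist whenever the algebras have underlying groups. For a square the theorem reads as follows.

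\medskip
\noindent{\bf Corollary~\ref{square}} (connected case){\bf .}
\emph{Consider a push-out square in any algebraic category, whose initial maps $f$ and $g$ have connected fibers. Then $\T\gg\Omega\Fibset(f)\ast\Omega\Fibset(g)$.}
\medskip

In terms of connectivity, if $f_i$ is $k_i$-connected, then the cube is $(1-n+\sum k_i)$-cartesian, as it is for spaces. With Mal'cev operations it is $(\sum k_i)$-cartesian, as it is for structured ring spectra, and this better estimate characterizes such theories (Corollary~\ref{constants}). Since $\Phi$ is arbitrary, every functor preserving sifted colimits is analytic in Goodwillie's sense, and its Taylor tower converges on simply connected objects (Corollary~\ref{taylor}).

We deduce Theorem~\ref{main} from Theorem~\ref{general}, which says that excision can fail no worse for a cube than it does for wedges of powers of its fibers. That theorem applies to algebras in any $\infty$-topos and to any modality. In its proof we never compute a push-out. We resolve one map at a time by its \v Cech nerve, and use only that push-outs commute with geometric realization.

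\section{Notation and basic notions}

In this section we fix the categories we work in and the classes of maps used to measure excision. Categories are $\infty$-categories, and limits and colimits are homotopy limits and colimits. Our general reference is \cite{HTT}.

\begin{point}{\bf Simplicial objects.}
The colimit $|X|$ of a simplicial object $X_\bullet$ is its \emph{realization}. The $j+1$ structure maps $X_j\to X_0$ are the \emph{vertex maps}. They have a common section $X_0\to X_j$, which we call the \emph{degeneracy}.

The \v Cech nerve of $f\colon A\to B$ is denoted by $R_\bullet f$. Thus $R_jf=A\times_B\dots\times_BA$, with $j+1$ factors. It is a simplicial object under $A$. Its vertex maps differ by permutations of the factors, and we write $r_jf\colon R_jf\to A$ for the first one. We call $f$ a \emph{cover} if $|R_\bullet f|\to B$ is an equivalence.
\end{point}

\begin{point}\label{algebraic}{\bf Algebraic categories.}
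A cocomplete category $\C$ is \emph{algebraic} if it comes with a set of corepresentable functors $U_s$ to spaces which preserve sifted colimits and jointly detect equivalences. The indices $s$ are the \emph{sorts}, and the left adjoint of $U_s$ is denoted by $\Free_s$. Let $\mathcal G$ be the full subcategory of finite coproducts of the corepresenting objects. Then $\C$ is freely generated by $\mathcal G$ under filtered colimits and realizations, and a functor out of $\C$ preserving these is the left Kan extension of its restriction to $\mathcal G$ \cite[5.5.8.15, 5.5.8.22]{HTT}.

Simplicial algebras over any Lawvere theory form an algebraic category \cite[5.5.9]{HTT}. So do algebras over an operad in spaces, $\infty$-categories and $\infty$-operads with a fixed set of objects, and connective algebras over a connective operad in spectra. If $\C$ is algebraic, so is $\C_{A/}$, with the same underlying spaces.

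For a map $f$ in $\C$, the \emph{fiber set} $\Fibset(f)$ consists of the fibers of all the maps $U_sf$ over all components of their targets. As in \cite{CSW}, constructions on sets of spaces are performed element by element.
\end{point}

\begin{point}{\bf Simplicially exact categories and connectivity.}
We call a category \emph{simplicially exact} if it has pull-backs, push-outs and realizations, and admits a conservative functor $U$ to an $\infty$-topos which preserves pull-backs and realizations. Nothing is asked of $U$ regarding push-outs. Examples are $\infty$-topoi, algebraic categories, and models of a Lawvere theory in an $\infty$-topos. The notion passes to categories of objects over or under a fixed object.

Through $U$, such a category inherits descent for realizations \cite[6.1.3.9]{HTT}:
\begin{enumerate}
\item[(D1)] Realizations are stable under base change.
\item[(D2)] If $X_\bullet\to Y_\bullet$ is cartesian, that is, if $X_j\simeq Y_j\times_{Y_0}X_0$ for every vertex map, then $X_0\simeq Y_0\times_{|Y|}|X|$.
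\end{enumerate}

Every map is $k$-connected for $k<0$. For $k\ge0$, a map is \emph{$k$-connected} if it is a cover and its diagonal is $(k-1)$-connected. The functor $U$ preserves and detects this property. In an algebraic category it says that all spaces in the fiber set are $(k-1)$-connected, so $1$-connected maps are those with connected fibers. The following facts come from \cite[6.2.3, 6.5.1]{HTT}.
\begin{enumerate}
\item[(C1)] The $k$-connected maps are stable under composition and base change, and can be recognized after base change along a cover. If $gf$ is a cover, so is $g$.
\item[(C2)] If $g$ and $gf$ are $k$-connected, then $f$ is $(k-1)$-connected.
\item[(C3)] A map with a section is $k$-connected if and only if the section is $(k-1)$-connected.
\end{enumerate}
In particular, if $f$ is $k$-connected, so is $r_jf$, and $A\to R_jf$ is $(k-1)$-connected.
\end{point}

\begin{point}\label{malcev}{\bf Mal'cev categories.}
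A simplicially exact category is \emph{Mal'cev} if realization preserves every pull-back $X_\bullet\times_{Z_\bullet}Y_\bullet$ in which the maps $X_j\to Z_j$ are covers. An algebraic category \emph{has Mal'cev operations} if, for each sort, there is a natural map $t\colon U_s^3\to U_s$ with natural homotopies $t(x,x,y)\simeq y\simeq t(y,x,x)$. In a group one takes $t(x,y,z)=xy^{-1}z$. The next lemma is a standard consequence of the Bousfield--Friedlander theorem.

\begin{lemma}\label{operation}
An algebraic category with Mal'cev operations is Mal'cev.
\end{lemma}

\begin{proof}
We work with the underlying spaces of one sort. A surjective homomorphism of simplicial sets with a Mal'cev operation is a Kan fibration \cite{JP}. This applies to $\pi_0X_\bullet\to\pi_0Z_\bullet$. It also applies to $[S^m,X_\bullet]\to\pi_0X_\bullet$ and $[S^m,Z_\bullet]\to\pi_0Z_\bullet$ for $m\geq1$, where the brackets denote free homotopy classes. The map $t(-,x,-)$ shows that the component of any point $x$ is an $H$-space, hence simple. So $X_\bullet$ and $Z_\bullet$ satisfy the $\pi_*$-Kan condition \cite[B.3.1]{BF}. Together with the fibration on $\pi_0$, this implies that realization preserves the pull-back \cite[Theorem~B.4]{BF}.
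\end{proof}
\end{point}

\begin{point}{\bf Cubes and gap maps.}
From now on $\Phi\colon\C\to\D$ is a functor between simplicially exact categories which preserves realizations. We also fix $\eps\in\{0,1\}$. \emph{The value $\eps=1$ is always allowed, and $\eps=0$ is allowed when $\D$ is Mal'cev.}

Given an object $A$, we write $\sqcup$ for the coproduct in $\C_{A/}$. Maps $u_i\colon Y_i\to Z_i$ in $\C_{A/}$, $1\le i\le n$, determine a cube
\[
[u_1,\dots,u_n]\colon\quad S\longmapsto\bigsqcup_{i\in S}Z_i\ \sqcup\ \bigsqcup_{i\notin S}Y_i,\qquad S\subset\{1,\dots,n\}.
\]
It is strongly cocartesian, which means that its square faces are push-outs. Conversely, a strongly cocartesian cube with initial maps $f_i\colon A\to B_i$ is $[f_1,\dots,f_n]$.

Apply $\Phi$ to $[u_1,\dots,u_n]$. The \emph{gap map} $\gamma(u_1,\dots,u_n)$ goes from the initial vertex of the resulting cube to the limit of the other vertices. The cube is $k$-cartesian if this map is $k$-connected. When $\D$ is algebraic, the fiber set of the gap map is the \emph{total fiber set} $\T$. A point $a$ of $U_s\Phi A$ then determines a pointed total fiber $T_a(u_1,\dots,u_n)$.

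If each $u_i$ is a retraction $X_i\to A$, we speak of a \emph{wedge cube}. For $n=2$ and $\Phi$ the identity, its gap map is $X_1\sqcup X_2\to X_1\times_AX_2$.
\end{point}

\begin{point}{\bf Cellular inequalities and closed classes of maps.}
For sets $M$ and $N$ of pointed spaces, $M\gg N$ means that $M$ lies in the closure of $N$ under pointed colimits. Allowing extensions by fibrations as well gives the weaker relation $M>N$. The relation $\gg$ is compatible with smash products, and $X\gg\Sigma N$ implies $\Omega X\gg N$. The spaces $X\gg N$ are closed under retracts and finite products. Every pointed space satisfies $X\gg S^0$, and every connected one satisfies $X\gg\Sigma\Omega X\gg S^1$. See \cite{Ch,Fa} for these facts.

\begin{definition}
A class $\LL$ of maps in $\D$ is \emph{closed} if it contains the equivalences, is stable under base change, and contains $X_0\to|X|$ whenever it contains all vertex maps of $X_\bullet$.
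\end{definition}

By a \emph{modality} we mean a class which is stable under base change and is the left class of a factorization system \cite{ABFJ}. We show in Section~\ref{sec closed} that modalities are closed, and that so are the classes defined by cellular inequalities.
\end{point}

\section{The general theorem and examples}

Throughout this section $f_i\colon A\to B_i$, $1\le i\le n$, are maps in $\C$. Our central statement compares their cube with wedge cubes.

\begin{theorem}\label{general}
Assume that the maps $f_i$ are $\eps$-connected. If a closed class $\LL$ contains $\gamma(r_{j_1}f_1,\dots,r_{j_n}f_n)$ for all $j_1,\dots,j_n\ge1$, then it contains $\gamma(f_1,\dots,f_n)$.

If $n=2$ and $\LL$ is a modality, it is enough to assume that $f_1$ and $f_2$ are covers.
\end{theorem}

For a square of spaces with fibers $F$ and $G$, the total fibers of these wedge cubes are the spaces $\Omega(F^{j_1})\ast\Omega(G^{j_2})$. This is how the join of \cite{CSW} arises. The same method gives the numerical estimate.

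\begin{theorem}\label{connectivity}
If $f_i$ is $k_i$-connected, with $k_i\ge0$, then $\gamma(f_1,\dots,f_n)$ is $c$-connected, where
\[
c=\eps+\sum_{i=1}^n(k_i-\eps).
\]
\end{theorem}

For spaces this is Goodwillie's estimate \cite[Theorem~2.3]{G2}. For connective structured ring spectra and $\eps=0$ it is the cartesian estimate of Ching and Harper \cite{CH}, in the range $k_i\ge0$.

The two theorems are proved in Sections~\ref{sec connectivity} and~\ref{sec general}. We first draw consequences from them and from Theorem~\ref{main}. In the next statement we follow the convention of \cite{CSW} that $\Omega X$ is empty when $X$ is not connected.

\begin{corollary}\label{square}
Every push-out square in an algebraic category, with initial maps $f$ and $g$, satisfies $\T>\Omega\Fibset(f)\ast\Omega\Fibset(g)$. If all the fibers of $f$ and $g$ are connected, then $>$ can be replaced by $\gg$.
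\end{corollary}

\begin{proof}
The last assertion is Theorem~\ref{main} for $n=2$. If both maps have a fiber which is not connected, the right-hand side contains the empty space, which by convention kills every space.

Suppose that only $g\colon A\to C$ has such a fiber. Then the right-hand side contains $\Omega\Fibset(f)$. A total fiber $T$ is the fiber of a map $F\to F'$, where $F$ is a fiber of $f$ and $F'$ is a fiber of its cobase change. Theorem~\ref{main}, applied with $n=1$ to the functor $C\sqcup-$ on $\C_{A/}$, gives $F'\gg\Sigma\Omega\Fibset(f)$. The fibration $\Omega F'\to T\to F$ now shows that $T>\Omega\Fibset(f)$.
\end{proof}

\begin{corollary}\label{taylor}
Let $\D$ be algebraic and let $X\to Y$ be $k$-connected, with $k>\eps$. Let $P_n\Phi$ be the Taylor tower of $\Phi$ over $Y$ \cite{G3}. Then $\Phi X\to P_n\Phi(X)$ is $(\eps+(n+1)(k-\eps))$-connected. In particular the tower converges at $X$.
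\end{corollary}

\begin{proof}
Recall that $P_n\Phi$ is the colimit of the iterates $T_n^i\Phi$, where $\Phi X\to T_n\Phi(X)$ is the gap map for $n+1$ copies of $X\to Y$. For a non-empty finite set $V$, let $X\ast V$ be the coproduct under $X$ of copies of $Y$ indexed by $V$. The map $X\ast V\to Y$ has a section which is a composite of cobase changes of $X\to Y$. It is therefore $(k+1)$-connected, by Corollary~\ref{preserve} and (C3).

Up to a permutation of join factors, $T_n^i\Phi(X)\to T_n^{i+1}\Phi(X)$ is a limit, over a poset of dimension $ni$, of the maps $\Phi\to T_n\Phi$ evaluated at objects $X\ast V_1\ast\dots\ast V_i$. By Theorem~\ref{connectivity} its connectivity is at least $\eps+(n+1)(k+i-\eps)-ni$. This is smallest for $i=0$.
\end{proof}

The next two corollaries concern sharpness. The first says that a wedge cube computes the total fiber in a range. For a square of spaces it recovers the classical description of the first triad group as a tensor product.

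\begin{corollary}
In Theorem~\ref{connectivity}, assume that $\D$ is algebraic and that all $k_i>\eps$. Then there is a natural $(c+\min k_i-\eps)$-connected map
\[
T_a(r_1f_1,\dots,r_1f_n)\longrightarrow T_a(f_1,\dots,f_n).
\]
In particular it is an isomorphism on $\pi_c$.
\end{corollary}

\begin{proof}
The pull-back square defining $R_1f_i$ is a map of arrows $r_1f_i\to f_i$ under $A$. We apply these maps one at a time. Let $f\colon A\to B$ be the map being treated, $k$ its connectivity, and $u$ the list of the other variables. Let $B'$ be the push-out of the two projections $R_1f\to A$. The map to be studied factors as
\[
T_a(u,r_1f)\longrightarrow T_a(u,A\to B')\longrightarrow T_a(u,f).
\]
The first arrow is a base change of the gap map of a strongly cocartesian $(n+1)$-cube, so it is $(c+k-\eps)$-connected. The second is the inclusion of the fiber of a map to $T_a(u,B'\to B)$. By Theorem~\ref{connectivity} it is $(c+k)$-connected provided that $B'\to B$ is $(2k+1)$-connected.

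Theorem~\ref{connectivity} for the identity of $\C$ shows that $R_1f\to A\times_{B'}A$ is $(2k-1)$-connected. Its retraction $A\times_{B'}A\to A\times_BA$ is then $2k$-connected. This retraction is the base change along a cover of the diagonal of $B'\to B$. As $B'\to B$ is a cover, it is $(2k+1)$-connected.
\end{proof}

\begin{corollary}\label{constants}
Let $\C$ be algebraic. Let $e$ be the supremum of the integers $d$ such that, for all $k,l\ge0$, every push-out of a $k$-connected map and an $l$-connected map is $(k+l+d)$-cartesian.
\begin{enumerate}
\item One has $e\ge-1$, and $e\ge0$ if and only if $\C$ has Mal'cev operations.
\item For simplicial algebras over an ordinary Lawvere theory, $e$ is $-1$, $0$ or $\infty$.
\end{enumerate}
\end{corollary}

Sets, groups and abelian groups realize the three values. Part (1) is a homotopical form of the characterization of exact Mal'cev categories by Carboni, Kelly and Pedicchio \cite{CKP}.

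\begin{proof}
(1) The lower bounds are Theorem~\ref{connectivity} and Lemma~\ref{operation}. Suppose that $e\ge0$. The quotient maps from $\{x,y,z\}$ to $\{x=y,\,z\}$ and to $\{x,\,y=z\}$ have a contractible homotopy push-out. After applying $\Free_s$, the gap map is a cover. A lift of the point $(z,x)$ is an element $t$ of $U_s\Free_s\{x,y,z\}$ with $t(x,x,z)\simeq z$ and $t(x,z,z)\simeq x$.

(2) Suppose that $e\ge1$, so that $\C$ is Mal'cev. By Theorem~\ref{general} for the class of equivalences, it suffices to show that $X\sqcup Y\to X\times_AY$ is an equivalence for all retractive objects $X$ and $Y$ over any $A$. The triples $(A,X,Y)$ are the diagrams in $\C$ indexed by a finite ordinary category, the free pointed category on two objects. So they are generated, under filtered colimits and realizations, by free algebras on such diagrams of finite sets. Both $X\sqcup Y$ and $X\times_AY$ commute with these colimits, the latter because $\C$ is Mal'cev. On a generator both are discrete, and the map between them is $1$-connected, since it is the gap map of a push-out of covers. Hence it is an equivalence.
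\end{proof}

We end the section with examples. The first illustrates the scope of the results, and the others compare them with the case of an $\infty$-topos.

\begin{example}
Consider a push-out $\mathcal B\sqcup_{\mathcal A}\mathcal B'$ of $\infty$-categories with a fixed set of objects. Suppose that $\mathcal A\to\mathcal B$ is $k$-connected and $\mathcal A\to\mathcal B'$ is $l$-connected on all mapping spaces, with $k,l\ge0$. Then, for any two objects, the square of mapping spaces is $(k+l-1)$-cartesian. The same holds for spaces of operations in a push-out of $\infty$-operads, and for push-outs of $E_m$-spaces, grouplike or not.

Corollary~\ref{square} sees more. Suppose that all fibers are simply connected, with $p$-torsion homotopy groups for one map and $q$-torsion homotopy groups for the other, where $p\ne q$ are primes. Then the joins are contractible, so the push-out is a pull-back.
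\end{example}

\begin{example}
Let $\Phi$ be the identity of an $\infty$-topos and $\LL$ a modality. The main theorem of \cite{ABFJ} states that $\gamma(r_1f,r_1g)\in\LL$ implies $\gamma(f,g)\in\LL$. It follows from Theorem~\ref{general}. Indeed, push-outs along monomorphisms are pull-backs in an $\infty$-topos, so we may replace $f$ and $g$ by the covers onto their images. The map $\gamma(r_jf,r_kg)$ is the push-out product over $A$ of $A\to R_jf$ and $A\to R_kg$, and these are composites of base changes of the two diagonals. Since colimits are universal, it is a composite of cobase changes of base changes of $\gamma(r_1f,r_1g)$.
\end{example}

\begin{example}
Both steps of the previous example fail for algebras. In simplicial commutative rings, $f\colon\mathbb Z\to\mathbb Q$ has a constant \v Cech nerve, so the gap maps of all its wedge cubes are equivalences. Its push-out along $\mathbb Z\to\mathbb F_p$ is zero, and the square is not a pull-back. Thus covers are needed.

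Next, consider connective rational chain complexes with an action of the operad which is the trivial representation $\mathbb Q$ in arities $1$ and $4$, and zero otherwise. The free algebra on $V$ is $V\oplus\operatorname{Sym}^4V$. For $V=\mathbb Q[1]$ we get $\Free(V^j)=V^j$ when $j\le3$. Let $f$ and $g$ both be $\Free(V)\to0$. Then $\gamma(r_1f,r_1g)$ is the equivalence $\Free(V^3)\to V^3$. But the push-out is $\mathbb Q[2]\oplus\mathbb Q[8]$, so $\gamma(f,g)$ is not an equivalence. Thus the higher terms of the \v Cech nerves are needed too.
\end{example}

\section{Closed classes}\label{sec closed}

The aim of this section is to produce closed classes of maps. The first source is formal.

\begin{proposition}\label{modality}
Every modality is closed.
\end{proposition}

\begin{proof}
Let $(\LL,\mathcal R)$ be the factorization system, and suppose that the vertex maps of $X_\bullet$ are in $\LL$. Let $\rho$ be the reflection of $\D_{/|X|}$ onto the maps in $\mathcal R$ with target $|X|$. It inverts the vertex maps, hence the degeneracies, so $\rho X_\bullet$ is constant. Since $\rho$ is a left adjoint, $\rho X_0\simeq\rho|X|\simeq|X|$. This says that $X_0\to|X|$ is in $\LL$.
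\end{proof}

\begin{corollary}\label{preserve}
The following hold in simplicially exact categories.
\begin{enumerate}
\item If the degeneracies $X_0\to X_j$ are $(k-1)$-connected, then $X_0\to|X|$ is $k$-connected.
\item A functor which preserves realizations preserves $k$-connected maps. In particular these maps are stable under cobase change.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), the vertex maps are $k$-connected by (C3). Apply $U$, and use that the $k$-connected maps of an $\infty$-topos form a modality.

We prove (2) by induction on $k$, the case $k<0$ being empty. If $f\colon A\to B$ is $k$-connected with $k\geq0$, then $\Phi B\simeq|\Phi R_\bullet f|$, and $\Phi A\to\Phi R_jf$ is $(k-1)$-connected by induction. Now use (1). For cobase change along $A\to C$, take the functor $C\sqcup-$ on $\C_{A/}$.
\end{proof}

Maps with cellular fibers need not be closed under composition, so they require a separate argument.

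\begin{proposition}\label{cellular}
Let $\D$ be algebraic and let $M$ be a set of connected spaces. The maps $h$ with $\Fibset(h)\gg M$ form a closed class.
\end{proposition}

\begin{proof}
We may work with spaces. Let $W$ be the wedge of the members of $M$, and call a space $K$ cellular if $K\gg W$. Suppose that the vertex maps of $X_\bullet$ have cellular fibers. After base change to a point of $|X|$, we may assume that $|X|$ is contractible, and we must show that $X_0$ is cellular. It is connected by Proposition~\ref{modality}.

By Chach\'olski's theorem \cite[Section~20]{Ch}, the cellular approximation of $X_0$ is the fiber of a map $\phi\colon X_0\to N$, where $N$ is connected and $\map_*(\Sigma W,N)$ is contractible. It suffices to show that $\phi$ is null, since $X_0$ is then a retract of this fiber.

Let $E^j\subset\map(X_j,N)$ consist of the maps whose composite with every map from a cellular space to $X_j$ is null. These unions of components form a cosimplicial space. The map $\phi$ lies in $E^0$, because maps from cellular spaces to $X_0$ lift to its fiber.

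If $K$ is cellular, then $\map_*(\Sigma K,N)$ is contractible, so the null component of $\map(K,N)$ is $N$. We now argue as in Zabrodsky's lemma. For a vertex map $v$, write $\map(X_j,N)$ as the limit over $x\in X_0$ of the spaces $\map(v^{-1}(x),N)$. This shows that $v^*$ identifies $\map(X_0,N)$ with the space of maps which are null on each fiber of $v$. An element $\psi$ of $E^j$ is therefore of the form $\psi'v$. Here $\psi'$ is the restriction of $\psi$ along the degeneracy, so it lies in $E^0$. Hence $v^*\colon E^0\to E^j$ is an equivalence, and $E^\bullet$ is constant.

It follows that $\phi$ lifts to $\lim E^\bullet$, and so extends over $|X|$. Thus $\phi$ is null.
\end{proof}

\section{Realizations of pull-backs}

This section contains the two facts which take the place of Mather's theorems. Call a simplicial object \emph{tame} if its degeneracies are $(\eps-1)$-connected. For $\eps=0$ this is no condition. The \v Cech nerve of an $\eps$-connected map is tame, and functors preserving realizations preserve tameness by Corollary~\ref{preserve}.

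For $\eps=1$ the first lemma is a known form of the Bousfield--Friedlander theorem; see Rezk \cite{Re}. We include a proof.

\begin{lemma}\label{pullback}
Let $X_\bullet\to Z_\bullet\leftarrow Y_\bullet$ be simplicial objects in $\D$. If $X_\bullet$ is tame and the maps $X_j\to Z_j$ are covers, then $|X\times_ZY|\simeq|X|\times_{|Z|}|Y|$.
\end{lemma}

\begin{proof}
For $\eps=0$ this is the definition of a Mal'cev category. Let $\eps=1$. We may work in an $\infty$-topos. Put $W=Z_0$. By (C1) the degeneracies $W\to Z_j$ are covers. Note that realization preserves fiber products over the constant object $W$, since $\Delta^{\rm op}$ is sifted and colimits are universal.

We claim that every $V_\bullet$ over $Z_\bullet$ satisfies
\[
|W\times_ZV|\simeq W\times_{|Z|}|V|.
\]
Let $G_{j,\bullet}$ and $H_{j,\bullet}$ be the \v Cech nerves of the covers $W\to Z_j$ and $W\times_{Z_j}V_j\to V_j$. Each vertex of $[m]$ gives an equivalence $H_{j,m}\simeq G_{j,m}\times_WH_{j,0}$. Realizing in $j$, we obtain a cartesian map $H_\bullet\to G_\bullet$ with $G_0=W$ and $H_0=|W\times_ZV|$. Its realization is $|V|\to|Z|$, so the claim follows from (D2).

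Apply the claim to $X$, to $Y$ and to $X\times_ZY$. It shows that the comparison map of the lemma becomes an equivalence after base change along $W\to|Z|$. This map is a cover, so we are done.
\end{proof}

The second lemma is the analogue for realizations of the descent theorem for modalities in \cite{ABFJ}. It is needed only for the last sentence of Theorem~\ref{general}.

\begin{lemma}\label{descent}
Let $\LL$ be a modality in $\D$, and let $X_\bullet\to Y_\bullet$ be such that $X_j\to Y_j\times_{Y_0}X_0$ is in $\LL$ for every vertex map. Then $X_0\to Y_0\times_{|Y|}|X|$ is in $\LL$.
\end{lemma}

\begin{proof}
Replacing $Y_\bullet$ by $Y_\bullet\times_{|Y|}|X|$ changes neither the hypothesis nor the conclusion. By (D1) we may thus assume that $|X|\to|Y|$ is an equivalence.

Factor the map levelwise as $X_\bullet\to X'_\bullet\to Y_\bullet$, using the factorization system $(\LL,\mathcal R)$. For each vertex map, $X_j\to Y_j\times_{Y_0}X'_0\to Y_j$ is another such factorization. By uniqueness, $X'_\bullet\to Y_\bullet$ is cartesian. The class $\LL$ is closed under colimits and right cancellation \cite[5.2.8.6]{HTT}, so it contains $|X|\to|X'|$ and then $|X'|\to|Y|$. By (D2), $X'_0\to Y_0$ is a base change of the last map. Hence $X_0\to X'_0\to Y_0$ is in $\LL$.
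\end{proof}

\section{A first estimate}\label{sec rough}

In this section we regard the gap map as a functor of its last variable. We prove a weak connectivity estimate, which is enough to make this functor commute with realizations.

Fix a list $u=(u_1,\dots,u_m)$ of maps $u_i\colon Y_i\to Z_i$ in $\C_{A/}$. For $X$ in $\C_{A/}$, let $I(X)\to P(X)$ be the gap map of the cube $\Phi([u]\sqcup X)$, and set
\[
\Psi(X)=P(A)\times_{P(X)}I(X).
\]
For a map $v\colon X\to X'$ under $A$, the gap map $\gamma(u,v)$ is $I(X)\to P(X)\times_{P(X')}I(X')$. Since $\Psi(A)=I(A)$, we have
\begin{equation}\label{out}
\Psi(f)=\gamma(u,f)\quad\text{for every map }f\colon A\to B.
\end{equation}
If $r\colon X\to A$ is a retraction, pulling back $\gamma(u,r)$ along $P(A)\to P(X)$ gives $\Psi(X)\to\Psi(A)$. Thus
\begin{equation}\label{in}
\Psi(r)\text{ is a base change of }\gamma(u,r).
\end{equation}
For the empty list we put $\Psi=\Phi$. It satisfies both formulas and preserves all realizations.

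\begin{proposition}\label{rough}
Assume that $m\ge1$ and that the maps $u_i$ are $\eps$-connected.
\begin{enumerate}
\item The map $I(X)\to P(X)$ is $\eps$-connected for every $X$.
\item The functors $P$ and $\Psi$ preserve realizations of tame simplicial objects.
\end{enumerate}
\end{proposition}

\begin{proof}
The functor $I$ preserves realizations, and hence tameness. By Lemma~\ref{pullback}, the assertion about $\Psi$ follows from (1) and the assertion about $P$. We prove these two by induction on $m$, for all $A$ and $u$ at once. If $m=1$, then $P(X)=\Phi(Z_1\sqcup X)$ preserves realizations, and (1) follows from Corollary~\ref{preserve}.

Let $m\ge2$, and let $I'$, $P'$ and $\Psi'$ be the functors for $(u_1,\dots,u_{m-1})$. Then
\[
P(X)=P'(Y_m\sqcup X)\times_{P'(Z_m\sqcup X)}I'(Z_m\sqcup X).
\]
If $X_\bullet$ is tame, so are $Y_m\sqcup X_\bullet$ and $Z_m\sqcup X_\bullet$. By induction, the three terms on the right preserve its realization, and $I'\to P'$ is a cover. Lemma~\ref{pullback} gives the assertion about $P$.

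The cube $[u]\sqcup X$ is strongly cocartesian with $\eps$-connected edges. To prove (1), we may rename its initial vertex and assume that $X=A$ and that $u_m$ is a map $f\colon A\to B$. By \eqref{out} we must show that $\Psi'(f)$ is $\eps$-connected. The \v Cech nerve of $f$ is tame, so $\Psi'(B)\simeq|\Psi'(R_\bullet f)|$ by induction. Also by induction, $\Psi'(X')\to P'(A)$ is $\eps$-connected for every $X'$, as a base change of $I'(X')\to P'(X')$. By (C2), the degeneracies $\Psi'(A)\to\Psi'(R_jf)$ are $(\eps-1)$-connected. Corollary~\ref{preserve}(1) completes the proof.
\end{proof}

\section{Connectivity of the gap map}\label{sec connectivity}

We now improve the first estimate one degree at a time.

\begin{proof}[Proof of Theorem~\ref{connectivity}]
We use induction on $n$ and, for fixed $n$, on $\sum k_i$. The case $n=1$ is Corollary~\ref{preserve}. Let $n\ge2$. We are free to reorder the maps, and we use the functors of Section~\ref{sec rough} for $u=(f_1,\dots,f_{n-1})$.

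Suppose that some $k_i$, say $k_n$, is less than $\eps$. Then $k_n-\eps=-1$. By induction on $n$ and stability under cobase change, $I(X)\to P(X)$ is $(c+1)$-connected for every $X$. So $\Psi(A)$ and $\Psi(B_n)$ are both $(c+1)$-connected over $P(A)$, and $\Psi(f_n)$ is $c$-connected by (C2).

If all $k_i$ are equal to $\eps$, the statement is Proposition~\ref{rough}(1).

In the remaining case all $k_i\ge\eps$, and we may assume that $k_n>\eps$. The maps $A\to R_jf_n$ are $(k_n-1)$-connected. By \eqref{out} and induction, the degeneracies of $\Psi(R_\bullet f_n)$ are $(c-1)$-connected. Its realization is $\Psi(B_n)$ by Proposition~\ref{rough}(2). Hence $\Psi(f_n)$ is $c$-connected by Corollary~\ref{preserve}(1).
\end{proof}

\section{The proof of Theorem~\ref{general}}\label{sec general}

The reduction to wedge cubes is done in one variable at a time.

\begin{lemma}\label{step}
Let $u$ be a list of maps in $\C_{A/}$, let $f\colon A\to B$ be a cover, and let $\LL$ be a closed class. Assume either that $f$ and the maps in $u$ are $\eps$-connected, or that $u$ is a single map and $\LL$ is a modality. If $\gamma(u,r_jf)\in\LL$ for all $j\ge1$, then $\gamma(u,f)\in\LL$.
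\end{lemma}

\begin{proof}
In the first case, $|\Psi(R_\bullet f)|\simeq\Psi(B)$ by Proposition~\ref{rough}. The vertex maps of $\Psi(R_\bullet f)$ are in $\LL$ by \eqref{in}. Since $\LL$ is closed, it contains $\Psi(A)\to\Psi(B)$, which is $\gamma(u,f)$ by \eqref{out}.

In the second case, $I$ and $P$ preserve all realizations. Apply Lemma~\ref{descent} to $I(R_\bullet f)\to P(R_\bullet f)$. The maps in its hypothesis are the $\gamma(u,r_jf)$, and the map in its conclusion is $\gamma(u,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We show by induction on $m$ that
\[
\gamma(f_1,\dots,f_m,r_{j_{m+1}}f_{m+1},\dots,r_{j_n}f_n)\in\LL\quad\text{for all }j_{m+1},\dots,j_n\ge1.
\]
For $m=0$ this is the hypothesis, and for $m=n$ it is the conclusion. The gap map is symmetric in its variables, and $r_jf_i$ is $\eps$-connected whenever $f_i$ is. So Lemma~\ref{step}, applied in position $m+1$, gives the induction step.
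\end{proof}

\section{Proof of Theorem~\ref{main}}

It remains to estimate the total fibers of wedge cubes. We write them as coends, following the proof that the functor associated with a $\Gamma$-space is cellular \cite[Chapter~4]{Fa}. For spaces, the commutation of such total fibers with realizations was exploited by Mauer-Oats \cite{MO}. In this section $\C$ and $\D$ are algebraic, and $\Phi$ preserves sifted colimits.

\begin{point}{\bf Retractive objects.}
Let $\mathcal A$ be the category of retractive objects $A\to X\to A$ whose retraction is $\eps$-connected. For $\eps=0$ this is no condition, and for $\eps=1$ it says that $A\to X$ is a cover. The condition is preserved by finite coproducts and sifted colimits, so $\mathcal A$ is cocomplete. Its zero object is $A$.

For a sort $s$ and a point $x$ of $U_sA$, let $F_x(X)$ be the fiber of $U_sX\to U_sA$ over $x$, pointed by the section. The functor $\Omega^\eps F_x$ on $\mathcal A$ is corepresented by the push-out of
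\[
A\xleftarrow{\ x\ }\Free_s(*)\longrightarrow\Free_s(S^\eps).
\]
It preserves sifted colimits, because $F_x$ does, and so does $\Omega$ on pointed connected spaces. These functors jointly detect equivalences, since the fibers are connected when $\eps=1$. Hence $\mathcal A$ is algebraic.

Let $\mathcal G\subset\mathcal A$ be the subcategory described in \ref{algebraic}. For $G$ in $\mathcal G$, the pointed space $\map(G,X)$ is a finite product of spaces $\Omega^\eps F_x(X)$.
\end{point}

\begin{point}{\bf Total fibers of wedge cubes.}
Fix a point $a$ in an underlying space of $\Phi A$. For objects $X_i$ of $\mathcal A$, let $\Theta(X_1,\dots,X_n)$ be the total fiber $T_a$ of their wedge cube. It is contractible if some $X_i$ is $A$. By Proposition~\ref{rough}(1), all its values satisfy $\Theta\gg S^\eps$.

The functor $\Theta$ preserves filtered colimits in each variable, as these commute with finite limits. It also preserves realizations in each variable. Indeed, fix $X_1,\dots,X_{n-1}$, and let $u$ be the list of their retractions. By \eqref{in}, $\Theta(X_1,\dots,X_{n-1},X)$ is the fiber of $\Psi(X)\to\Psi(A)$ over the image of $a$. Every simplicial object of $\mathcal A$ is tame, and the base $\Psi(A)$ is fixed. So Proposition~\ref{rough}(2) and (D1) apply.

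As a functor of any one variable, with values in pointed spaces, $\Theta$ is therefore left Kan extended from $\mathcal G$:
\[
\Theta(X)\simeq\int^{G\in\mathcal G}\map(G,X)_+\wedge\Theta(G).
\]
Take the cofiber of the map induced by $A\to X$. Since $\Theta(A)$ and $\map(G,A)$ are contractible, we get
\[
\Theta(X)\simeq\int^{G\in\mathcal G}\map(G,X)\wedge\Theta(G).
\]
Doing this in each variable in turn expresses $\Theta(X_1,\dots,X_n)$ as an iterated pointed colimit of spaces
\[
\map(G'_1,X_1)\wedge\dots\wedge\map(G'_n,X_n)\wedge\Theta(G_1,\dots,G_n),
\]
with $G_i$ and $G'_i$ in $\mathcal G$. If $M_i$ denotes the set of all spaces $\Omega^\eps F_x(X_i)$, we conclude that
\begin{equation}\label{wedge}
\Theta(X_1,\dots,X_n)\gg S^\eps\wedge M_1\wedge\dots\wedge M_n.
\end{equation}
\end{point}

\begin{point}{\bf Arbitrary cubes.}
Let $f_1,\dots,f_n$ have connected fibers, and put
\[
M=S^\eps\wedge\Omega^\eps\Fibset(f_1)\wedge\dots\wedge\Omega^\eps\Fibset(f_n).
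\]
This is a set of connected spaces. By Proposition~\ref{cellular}, the maps $h$ in $\D$ with $\Fibset(h)\gg M$ form a closed class $\LL$.

Take $X_i=R_{j_i}f_i$. Each $A\to X_i$ is a cover, and so is the gap map of the wedge cube. Hence the map from $\Phi A$ to the target of this gap map is a cover. Every total fiber of the wedge cube is thus of the form $\Theta(X_1,\dots,X_n)$ for some point $a$. Each $F_x(X_i)$ is a finite power of a member of $\Fibset(f_i)$, so $M_i\gg\Omega^\eps\Fibset(f_i)$. By \eqref{wedge}, the map $\gamma(r_{j_1}f_1,\dots,r_{j_n}f_n)$ is in $\LL$.

Theorem~\ref{general} now gives $\T\gg M$. For $\eps=1$ this is the first inequality of Theorem~\ref{main}. If $\D$ has Mal'cev operations, Lemma~\ref{operation} allows $\eps=0$, which gives the second. \qed
\end{point}

\end{document}
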